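\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Optimal regularity and boundary singularities for Gauss curvature flows with fixed boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convex graphs over a uniformly convex domain that move by a power $p>0$ of their Gauss curvature, while their boundary, which is smooth but otherwise arbitrary, is held fixed. The equation degenerates on the boundary. We prove that a uniformly convex graph instantly becomes $C^\infty$ up to the boundary if $1/p$ is an integer, and exactly $C^{2+1/p}$ otherwise. It stays so until it touches the convex envelope of its boundary. We also show that, for a non-planar boundary, the Gauss curvature flow can lose $C^2$ regularity up to the boundary in finite time.

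\medskip
\noindent{\it Keywords}: Gauss curvature flow, degenerate Monge--Amp\`ere equation, Schauder estimates.

\medskip
\noindent{\it MSC (2020)}: Primary 35B65; Secondary 35K65, 35K96, 53E10.
\end{abstract}

\section{Introduction}

Fix a smooth, bounded, uniformly convex domain $\om\subset\R^n$, $n\ge2$, and an exponent $p>0$. This paper concerns the boundary regularity of convex solutions of
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\psi(Du)\,(\det D^2u)^p & \text{in }\om\times(0,T),\\
u=\varphi & \text{on }\pa\om\times(0,T),\\
u(\cdot,0)=u_0 & \text{in }\ol\om,
\end{cases}
\end{equation}
where $\psi\in C^\infty(\R^n)$ is positive and $\varphi\in C^\infty(\pa\om)$ does not depend on time. We write
\[
\al:=1/p,\qquad d(x):=\operatorname{dist}(x,\pa\om),
\]
and denote by $\Gamma$ the convex envelope of $\varphi$, that is, the largest convex function on $\ol\om$ with these boundary values. We assume that $u_0\in C^2(\ol\om)$ is convex, equals $\varphi$ on $\pa\om$, and satisfies
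\begin{equation}\label{eq:data}
\det D^2u_0\ge\lambda d^\al,\qquad \Gamma-u_0\ge\lambda d\qquad\text{in }\om
\end{equation}
for some $\lambda>0$. Both inequalities hold if $u_0$ is uniformly convex. No compatibility condition on $D^2u_0$ is imposed.

The main example is $\psi(y)=(1+|y|^2)^{(1-(n+2)p)/2}$. Then the graph of $u$ moves with normal speed equal to the $p$-th power of its Gauss curvature, and its boundary does not move. For closed hypersurfaces this flow goes back to Firey \cite{Fi} and is well understood; see Tso \cite{Ts}, Andrews \cite{An} and Brendle--Choi--Daskalopoulos \cite{BCD}. The problem with a fixed boundary was studied by Oliker \cite{Ol}, who found the asymptotic shape of convex solutions for $p=1$ and $\varphi=0$. Li--Wang \cite{LW} extended his result to $p>1/n$. Interior $C^{1,\gamma}$ estimates are due to Daskalopoulos--Savin \cite{DS}.

Regularity up to the boundary is known for related problems in which the data keep $\det D^2u$ positive on the parabolic boundary; see Ivochkina--Ladyzhenskaya \cite{IL} and Zhou--Zhu \cite{ZZ}. For the Gauss curvature flow this means that the boundary has to move. In \eqref{eq:main} we have $u_t=0$ on $\pa\om$, so $\det D^2u$ must vanish there. The elliptic counterpart of this degeneracy occurs for the eigenfunctions of the Monge--Amp\`ere operator. Their global smoothness was a well-known open problem, solved by Hong--Huang--Wang \cite{HHW} for $n=2$ and by Le--Savin \cite{LS} for all $n$, building on Savin \cite{S2}. To our knowledge, the corresponding question for the flow \eqref{eq:main} has not been answered in the literature.

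By a classical solution we mean a function in $C^{2,1}_{x,t}(\om\times(0,T))\cap C(\ol\om\times[0,T))$ that is convex in $x$ and satisfies \eqref{eq:main} pointwise. Its distance from the envelope is measured by
\[
g(t):=\inf_\om\frac{\Gamma-u(\cdot,t)}{d}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:data}. There are $T^*\in(0,\infty]$ and a unique classical solution $u$ of \eqref{eq:main} on $[0,T^*)$ such that $g>0$ on $[0,T^*)$, and $g(t)\to0$ as $t\uparrow T^*$ if $T^*<\infty$. It is smooth in $\om\times(0,T^*)$ and has the following properties.
\begin{enumerate}
\item[(i)] For every compact interval $I\subset(0,T^*)$, we have $C^{-1}d\le u_t\le Cd$ in $\om\times I$, and there is a $C^\infty$ matrix-valued function $\mathcal U$ such that
\begin{equation}\label{eq:structure}
D^2u(x,t)=\mathcal U\bigl(x,t,d(x)^\al\bigr)\qquad\text{for $x$ near $\pa\om$ and $t\in I$}.
\end{equation}
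\item[(ii)] If $\al$ is an integer, then $u\in C^\infty(\ol\om\times(0,T^*))$. Otherwise $\pa_t^ku(\cdot,t)\in C^{2+\al}(\ol\om)$ for all $k\ge0$ and $t\in(0,T^*)$, while $u(\cdot,t)\notin C^{s}(\ol\om)$ for every $s>2+\al$.
\item[(iii)] Suppose that $\varphi$ is affine. If $p\ge1/n$, then $T^*=\infty$. If $p<1/n$, then $T^*<\infty$ and $u(\cdot,t)\to\Gamma$ uniformly as $t\uparrow T^*$.
\end{enumerate}
\end{thm}

The smooth case includes the Gauss curvature flow ($p=1$), the flow by the $n$-th root of the Gauss curvature, and the affine normal flow ($p=1/(n+2)$). Our second result shows that the restriction $t<T^*$ cannot be removed, even for the Gauss curvature flow of surfaces.

\begin{thm}\label{thm:sing}
Let $n=2$, $p=1$, $\psi(y)=(1+|y|^2)^{-3/2}$, $\om=\{|x|^2<2x_2\}$ and $\varphi=x_2^2$. Suppose that $u_0$ satisfies \eqref{eq:data} and is even in $x_1$. Then there is $T<\infty$ such that \eqref{eq:main} has no classical solution in $C^{2,1}_{x,t}(\ol\om\times(0,T])$. In particular $T^*<\infty$.
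\end{thm}

\begin{rem}
The exponent $2+\al$ can be read off from the function
\[
\frac12|x'|^2+tx_n+\frac{x_n^{2+\al}}{(1+\al)(2+\al)},
\]
which solves $u_t=(\det D^2u)^p$ in $\{x_n>0\}$ with stationary boundary values. The linearized operator at this solution is
\begin{equation}\label{eq:model}
\pa_t-p\bigl(x_n^{1-\al}\pa_{nn}+x_n\Delta_{x'}\bigr).
\end{equation}
\end{rem}

\begin{rem}
Some lower bound on the initial curvature is needed. For $p>1/n$, a flat piece of the initial graph stays flat for a while (see \cite{DS}), and then (i) fails. We do not treat such data, and we do not describe the solution after $T^*$.
\end{rem}

Our approach comes from the Schauder theory of Jin--Tu--Xiong--Zheng \cite{JTXZ} for the linearized very fast diffusion equation, whose model is $v_t-x_n^{\kappa}\Delta v=x_n^\beta f$ with $1<\kappa<2$. We take three ideas from that work. Linear growth at the boundary is obtained from a barrier $x_n-x_n^{1+\sigma}$ together with a cutoff in time. The time derivative and the second derivatives are estimated with different weights. Finally, solutions are approximated in intrinsic cylinders by a multiple of $x_n$ plus a fractional power of $x_n$. We carry these ideas over to the anisotropic operator \eqref{eq:model}.

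The main difficulty is to reach the point where a Schauder theory applies. Barriers only show that $\det D^2u$ is comparable to $d^\al$, whereas the results of \cite{S2,LS} require the ratio to be continuous. We therefore prove first that $u_t/d$ is H\"older continuous. This is done in tilted sections of $u$, by an argument that needs their volume but not their shape. A second difficulty is that the hodograph transform used in \cite{LS} requires constant boundary values. We replace it by a transformation adapted to $\varphi$.

Boundary regularity for semilinear versions of the problem is due to Jin--Xiong \cite{JX} for fast diffusion, to Jin--Ros-Oton--Xiong \cite{JRX} for the porous medium equation, and to Jin--Tu--Xiong--Zheng \cite{JTXZ2} for very fast diffusion. The Gauss curvature flow degenerates in a different way at the moving edge of a flat side; see Daskalopoulos--Hamilton \cite{DH}, Daskalopoulos--Lee \cite{DL} and Huang--Wang--Zhou \cite{HWZ}. For oblique boundary conditions we refer to Schn\"urer--Smoczyk \cite{SS} and Luo--Wei--Zhou \cite{LWZ}.

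Section \ref{sec:prelim} contains notation and an interior estimate. In Section \ref{sec:exist} we construct the solution and show that its speed is comparable to $d$. The H\"older continuity of $u_t/d$ and $D^2u$ is proved in Section \ref{sec:holder}, and the linear Schauder estimate in Section \ref{sec:schauder}. Theorems \ref{thm:main} and \ref{thm:sing} are proved in Section \ref{sec:proof}.

\section{Notation and preliminary estimates}\label{sec:prelim}

We write $x=(x',x_n)$, and $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$. H\"older norms refer to the Euclidean distance in all variables, including time. The inner unit normal of $\pa\om$ is $\nu$. When a boundary point is taken as the origin, we choose $e_n=\nu(0)$, so that
\begin{equation}\label{eq:convex}
|x|^2\le Cx_n,\qquad d(x)\le x_n\qquad\text{in }\ol\om.
\end{equation}
We fix $\omega\in C^\infty(\ol\om)$ with $\omega=0$ on $\pa\om$ and $-D^2\omega\ge I$; then $\omega\asymp d$. Adding a large multiple of $\omega$ to a smooth extension of $\varphi$ gives a concave function above $\Gamma$. Hence $0\le\Gamma-u_0\le Cd$, and $\Gamma$ is Lipschitz.

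Convex classical subsolutions and supersolutions satisfy the comparison principle, as one sees at a maximum point of their difference minus $\va t$. In particular, classical solutions are unique. The gradients agree at such a point, so only the values of $\psi$ on the range of one of the two gradients matter.

For a smooth solution with $D^2u>0$, let $(u^{ij})=(D^2u)^{-1}$ and
\[
L:=\pa_t-u_t\bigl(p\,u^{ij}\pa_{ij}+b^i\pa_i\bigr),\qquad b:=(D\log\psi)(Du).
\]
If $\ell(x)$ is affine and $\phi(x)$ is convex, then
\begin{gather}
Lu_t=Lu_k=0,\qquad L(u-\ell)=u_t\bigl(1-np-b\cdot D(u-\ell)\bigr),\label{eq:ident}\\
u^{ij}\phi_{ij}\ge n\bigl(\det D^2\phi/\det D^2u\bigr)^{1/n}.\label{eq:amgm}
\end{gather}

\subsection{H\"older norms and elliptic estimates}

\begin{lem}\label{lem:patch}
Let $f$ and $\delta>0$ be bounded functions on $G\subset\R^m$, and let $\bar f\in C^\gamma(\Sigma)$, where $\Sigma\subset\R^m$. Suppose that
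\begin{enumerate}
\item[(a)] for each $X\in G$ there is $\bar X\in\Sigma$ with $|X-\bar X|+|f(X)-\bar f(\bar X)|\le K\delta(X)^\gamma$;
\item[(b)] $|f(X)-f(Y)|\le K\max\{\delta(X),\delta(Y)\}^{-N}|X-Y|^\gamma$ for $X,Y\in G$.
\end{enumerate}
Then $f$ is H\"older continuous on $G$, with exponent and norm controlled by the above data.
\end{lem}

\begin{proof}
Use (b) if $\max\{\delta(X),\delta(Y)\}\ge|X-Y|^{\gamma/(2N)}$. Otherwise compare $f(X)$ with $f(Y)$ through $\bar f(\bar X)$ and $\bar f(\bar Y)$.
\end{proof}

As $f$ is bounded and $N$ may be increased, it suffices to check (b) when $|X-Y|$ is below a fixed power of $\max\{\delta(X),\delta(Y)\}$.

\begin{thm}[Le--Savin {\cite[Theorem 2.2]{LS}}]\label{thm:LS}
Let $0<\beta<2/(2+\al)$, $\beta\le\al$ and $\gamma=\beta(2+\al)/2$. Let $0\in\pa\om$, and let $v\in C^1(\ol\om)$ be convex with $v(0)=0$, $Dv(0)=0$ and $\det D^2v=f d^\al$. Suppose that
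\[
\|v\|_{C^{2,\beta}(\pa\om)}+\|f\|_{C^\gamma(\ol\om)}\le K,\qquad f\ge K^{-1},\qquad v\ge K^{-1}|x|^2\ \text{ on }\pa\om.
\]
Then $\|v\|_{C^{2,\beta}(\ol\om\cap B_\delta)}\le C$, where $\delta$ and $C$ depend only on $n,\al,\beta,K$ and $\om$.
\end{thm}

We also use two facts about a smooth convex function $v$ with $v=\varphi$ on $\pa\om$ and $K^{-1}\le\det D^2v\le K$. Its tangential Hessian on $\pa\om$ is bounded below by a positive constant depending only on $K,\varphi,\om$ (see \cite{CNS} and \cite[Proposition 3.2]{S1}). Its $C^{2,\gamma}(\ol\om)$ norm is bounded in terms of these data and $\|\det D^2v\|_{C^\gamma(\ol\om)}$ (see \cite{TW}). For the Krylov--Safonov and Schauder estimates for uniformly parabolic equations we refer to \cite{Li}.

\subsection{An interior estimate}

The next lemma is a Pogorelov estimate for the Legendre transform. It is modelled on the local curvature bound of Choi--Daskalopoulos--Kim--Lee \cite{CDKL}.

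\begin{lem}\label{lem:pog}
Let $u$ be a smooth solution of the equation in \eqref{eq:main} with $D^2u>0$ in $G\times[t_1,t_2]$, where $G\subset B_K$ is open and $t_2-t_1\le K$. Let $\ell(x)$ be affine and $\eta=\ell-u$. Suppose that $\{\eta>0\}$ has compact closure in $G\times[t_1,t_2]$, and that on this set
\[
\eta+|b\cdot D\eta|+|b|+|(D^2\log\psi)(Du)|\le K,\qquad u_t\ge K^{-1}.
\]
Then $D^2u\ge c\,(t-t_1)\,\eta^\beta I$ on $\{\eta>0\}$, where $c,\beta>0$ depend only on $n,p,K$.
\end{lem}

\begin{proof}
We use the variables $(y,t)$ with $y=Du$. Let $v=x\cdot y-u$, $z=-v_t=u_t$ and $\chi=\log\psi$. Then $Dv=x$, $D^2v=(D^2u)^{-1}$ and $\log z+p\log\det D^2v=\chi(y)$. Put $\cM=z^{-1}\pa_t-p\,v^{ij}\pa_{ij}$. Differentiating the equation and using $\eta=\ell(0)+v-(y-D\ell)\cdot Dv$, we find, at a point where $D^2v$ is diagonal,
\begin{gather*}
\cM\eta=np-1+(y-D\ell)\cdot D\chi,\qquad \cM\tfrac12|Dv|^2=-Dv\cdot D\chi-p\Delta v,\\
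\cM v_{11}=-(z_1/z)^2-p\sum_{i,j}v^{ii}v^{jj}v_{ij1}^2-\chi_{11}.
\end{gather*}
Let $X_i=v_{11i}/v_{11}$ and $Y_i=v^{ii}v_{ii1}$, so that $X_1=Y_1$. Keeping the terms with $i=j$ and those with exactly one index equal to $1$, we get
\[
\cM\log v_{11}\le-v^{11}\Bigl((z_1/z)^2+p\sum_{i\ge2}Y_i^2\Bigr)-p\sum_{i\ge2}v^{ii}X_i^2+Kv^{11}.
\]
The differentiated equation reads $pX_1=\chi_1-z_1/z-p\sum_{i\ge2}Y_i$. Therefore
\begin{equation}\label{eq:pog}
\cM\log v_{11}\le-c_0\sum_iv^{ii}X_i^2+Cv^{11},\qquad c_0=c_0(n,p)>0.
\end{equation}

Consider the maximum of $\log v_{ee}+\beta\log\eta+\frac12|Dv|^2+\log(t-t_1)$ over $\{\eta>0\}$ and unit vectors $e$. We may assume that $e=e_1$ and that $D^2v$ is diagonal at the maximum point. There $\beta\eta_i/\eta=-X_i-v_iv_{ii}$, and so
\[
\cM(\beta\log\eta)=\beta\frac{\cM\eta}{\eta}+p\beta\sum_iv^{ii}\frac{\eta_i^2}{\eta^2}
\le\frac{C\beta}{\eta}+\frac{2p}{\beta}\sum_iv^{ii}X_i^2+\frac{2pK^2}{\beta}\Delta v.
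\]
For $\beta\ge\max\{1,2p/c_0,4K^2\}$ we obtain
\[
0\le-\tfrac p2\Delta v+C\bigl(1+v^{11}+\eta^{-1}+(t-t_1)^{-1}\bigr).
\]
Thus $(t-t_1)\eta\,v_{11}\le C$ at the maximum point, and the lemma follows.
\end{proof}

\begin{rem}\label{rem:pog}
Without the two cutoff terms, \eqref{eq:pog} shows that $v_{11}\le C$ at an interior maximum of $\log v_{ee}+\frac12|Dv|^2$. So if $|Du|\le C$, a lower bound for $D^2u$ on the parabolic boundary gives one in the interior.
\end{rem}

Where $D^2u\ge cI$, $u_t\asymp1$ and $\psi(Du)\asymp 1$, the equation gives $D^2u\le CI$, so $L$ is uniformly parabolic. Then $u_t$ is H\"older continuous by the Krylov--Safonov theorem. Elliptic $C^{2,\gamma}$ estimates on time slices \cite{CC}, interpolation in time and Schauder theory then give interior bounds for all derivatives.

\section{Approximation and linear growth of the speed}\label{sec:exist}

\begin{thm}\label{thm:exist}
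Assume \eqref{eq:data}. There are $T^*\in(0,\infty]$ and a classical solution on $[0,T^*)$ such that $g$ behaves as stated in Theorem \ref{thm:main}. In $\om\times(0,T^*)$ it is smooth, $D^2u>0$, $|Du|\le C$, and
\begin{equation}\label{eq:speed}
\frac{c}{1+t}(\Gamma-u)\le u_t\le C(1+t^{-\vartheta})\,d,\qquad\vartheta:=\frac{2n}{2n+1}.
\end{equation}
\end{thm}

\begin{proof}
We let the boundary move with a small speed $\va$. Except in Step 3, constants do not depend on $\va$.

\textbf{Step 1.} \emph{Initial data.} Write $\mathcal S[w]=\psi(Dw)(\det D^2w)^p$. Approximating $u_0-\omega/k$ with $k$ large, we find $w\in C^\infty(\ol\om)$ arbitrarily close to $u_0$ in $C^2$, with $w=\varphi$ on $\pa\om$ and $D^2w>D^2u_0$ on $\ol\om$. Take a small $\va<\min\mathcal S[w]$. There is a smooth function $m$ on $\pa\om$, with $0<m\le w_{\nu\nu}$, such that $D^2w-m\,\nu\otimes\nu$ is positive definite and
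\[
\psi(Dw)\det(D^2w-m\,\nu\otimes\nu)^p=\va\quad\text{on }\pa\om.
\]
Extend $m$ constantly along normals. Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=\chi'(0)=0$ and $\chi''\ge\chi''(0)=-1$, and put $u_0^\va=w+m\,s^2\chi(d/s)$. As $s\to0$,
\[
Du_0^\va=Dw+O(s),\qquad D^2u_0^\va=D^2w+m\chi''(d/s)\,Dd\otimes Dd+O(s),
\]
and both errors vanish on $\pa\om$ and for $d\ge s$. Choosing $s$ small, we obtain uniformly convex functions $u_0^\va\to u_0$ in $C^1(\ol\om)$, along a sequence $\va\to0$, with
\[
u_0^\va=\varphi,\quad\mathcal S[u_0^\va]=\va\ \text{ on }\pa\om,\qquad\max\{\va/2,cd\}\le\mathcal S[u_0^\va]\le K\ \text{ in }\om.
\]

\textbf{Step 2.} \emph{First bounds and a barrier.} Let $u=u^\va$ solve the equation with initial value $u_0^\va$ and boundary value $\varphi+\va t$. These data are compatible. By the inverse function theorem in parabolic H\"older spaces, a uniformly convex solution exists for a short time, and it is smooth for $t>0$. Put $z=u_t$. As long as the solution exists, \eqref{eq:ident}, comparison and convexity give
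\[
\va/2\le z\le K,\qquad u_0-\omega\le u-\va t\le\Gamma,\qquad|Du|\le C.
\]
Let $\phi=d-d^{3/2}$ and $\sigma=\min\{1,\al/n\}$. In a thin strip $\{d<d_1\}$, the function $\phi$ is concave, $\phi\ge d/2$ and $\det(-D^2\phi)\ge cd^{-1/2}$. By \eqref{eq:amgm}, after decreasing $d_1$,
\begin{equation}\label{eq:barrier}
L\phi\ge z\bigl(cd^{-1/(2n)}z^{-\al/n}-C\bigr)\ge c\,d^{-1/(2n)}z^{1-\sigma}\qquad\text{in }\{d<d_1\}.
\end{equation}

\textbf{Step 3.} \emph{The solution $u^\va$ exists for all time.} We follow \cite{CNS}. Since $\det D^2u\asymp1$, the tangential Hessian on $\pa\om$ is bounded above and below. Let $0\in\pa\om$, write $\pa\om$ locally as $x_n=\frac12B_{ij}x_ix_j+O(|x'|^3)$, and for $k<n$ put $X=\pa_k+\sum_{j<n}B_{kj}x_j\pa_n$. Extend $\varphi$ smoothly, and let $\ell$ be the first order Taylor polynomial of $X\varphi$ at $0$. By \eqref{eq:convex}, $|Xu-\ell|\le Cx_n$ on the parabolic boundary. By \eqref{eq:ident}, $|L(Xu-\ell)|\le C$, because $X$ has affine coefficients. By \eqref{eq:barrier}, $L(\phi+x_n)\ge1$ in a thinner strip. Hence $|Xu-\ell|\le C(\phi+x_n)$ there, which gives $|u_{kn}(0,t)|\le C$.

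The equation now bounds $u_{nn}(0,t)$, so $cI\le D^2u\le CI$ on the parabolic boundary. By Remark \ref{rem:pog} this holds everywhere, and $L$ is uniformly parabolic. The Krylov--Safonov estimate bounds $z$ in $C^\gamma$ up to the boundary, and \cite{TW} bounds $u(\cdot,t)$ in $C^{2,\gamma}(\ol\om)$. Interpolation in time and Schauder theory allow us to continue the solution.

\textbf{Step 4.} \emph{Upper bound for the speed.} Fix $t_0>0$ and let $s=\min\{t_0,1\}$. In $\{d<d_1\}\times[t_0-s,t_0]$ consider
\[
\Phi=\va+M\phi+\zeta(t),\qquad\zeta(t)=K\bigl((t_0-t)/s\bigr)^{1/\sigma},\qquad M=C_1s^{-\vartheta}.
\]
For large $C_1$ we have $z\le\Phi$ on the parabolic boundary. At a positive maximum of $z-\Phi$ we would have $L\Phi\le0$, $\zeta<z$ and $d\le2K/M$. But $|\zeta'|\le Cs^{-1}\zeta^{1-\sigma}$, so \eqref{eq:barrier} gives
\[
L\Phi\ge\bigl(cM^{1+1/(2n)}-Cs^{-1}\bigr)z^{1-\sigma}>0
\]
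at that point if $C_1$ is large. Therefore $z\le\Phi$, and $z\le\va+C(1+t^{-\vartheta})d$ in $\om$.

\textbf{Step 5.} \emph{Lower bound for the speed.} Let $V=\Gamma+\va t-u$ and $\kappa(t)=c_1/(1+t)$. If $c_1$ is small, then $z>\kappa V$ on the parabolic boundary. Suppose that $z=\kappa V$ for the first time at $(x_0,t_0)$, and let $\ell$ support $\Gamma$ at $x_0$. The function $Z=z-\kappa(\ell+\va t-u)$ is nonnegative for $t\le t_0$ and vanishes at $(x_0,t_0)$, so $LZ\le0$ there. On the other hand, $L(\ell+\va t-u)\le Cz$ by \eqref{eq:ident} and $\va\le2z$. Hence $LZ\ge(-\kappa'-C\kappa^2)V>0$ at $(x_0,t_0)$ if $c_1<1/C$. This contradiction shows that $z>\kappa V$.

\textbf{Step 6.} \emph{Passage to the limit.} The functions $u^\va$ are uniformly Lipschitz, so a subsequence converges to a function $u$ on $\ol\om\times[0,\infty)$ with the required initial and boundary values. Since $\vartheta<1$, Step 4 shows that $g$ is continuous. It is nonincreasing and $g(0)\ge\lambda$. Let $T^*>0$ be its first zero, or $T^*=\infty$ if there is none.

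Given $x_0\in\om$ and $0<t_0<T^*$, let $m_0=\frac12g(t_0)d(x_0)$ and choose an affine function $\ell$ such that $\ell+m_0$ supports $\Gamma$ at $x_0$. On $\{u^\va<\ell\}$ we have $V\ge m_0$. Hence $d\ge cm_0$ and $u^\va_t\ge\kappa m_0$ on this set. Also $\ell-u^\va\ge m_0/2$ near $(x_0,t_0)$ for small $\va$. Lemma \ref{lem:pog} and the paragraph after Remark \ref{rem:pog} give uniform bounds near $(x_0,t_0)$ for $(D^2u^\va)^{-1}$ and for all derivatives of $u^\va$. The theorem follows.
\end{proof}

\section{Boundary H\"older regularity}\label{sec:holder}

Fix $0<t_1<t_2<T^*$. From now on constants may depend on $t_1$ and $t_2$. By Theorem \ref{thm:exist}, in $\om\times[t_1/2,t_2]$ we have
\begin{equation}\label{eq:standing}
|Du|\le C,\qquad u_t\asymp\Gamma-u\asymp d,\qquad\det D^2u\asymp d^\al.
\end{equation}

\begin{thm}\label{thm:holder}
The functions $u_t/d$, $Du$ and $D^2u$ are H\"older continuous on $\ol\om\times[t_1,t_2]$.
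\end{thm}

\subsection{Tilted sections}

For $\xi\in\pa\om$, put $x_\xi=\nu(\xi)\cdot(x-\xi)$ and $\ell^0_\xi(x)=\varphi(\xi)+\nabla\varphi(\xi)\cdot(x-\xi)$, where $\nabla$ is the tangential gradient. Let $t_0\in[t_1,t_2]$, and let $A=A(\xi,t_0)$ be the one-sided derivative of $u(\cdot,t_0)$ at $\xi$ in the direction $\nu(\xi)$. Since $u(\cdot,t_0)$ is convex and Lipschitz, it is supported at $\xi$ by $\ell=\ell_\xi^0+Ax_\xi$. We set
\[
v=u(\cdot,t_0)-\ell\ge0,\qquad D_\va=\{x\in\om:v(x)<\va x_\xi\},\qquad Q_\va=D_\va\times(t_0-\va,t_0].
\]
The set $D_\va$ is open and convex, and it contains the points of the inner normal close to $\xi$.

Take $\xi$ as the origin, so that $x_\xi=x_n$. By \eqref{eq:standing}, the normal derivative of $\Gamma$ at $0$ is at least $A+c$. Thus $\Gamma\ge\ell+cx_n$, and
\begin{equation}\label{eq:sep}
cx_n\le v\le Cx_n\ \text{ on }\pa\om,\qquad v\ge cx_n-Cd\ \text{ in }\om.
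\end{equation}
Here the upper bound follows from \eqref{eq:convex}, and the last inequality from the first and the Lipschitz bound. Below, $0<\va\le\va_0$ with $\va_0$ small and independent of $(\xi,t_0)$. By \eqref{eq:sep}, $d\asymp x_n$ in $D_\va$. Put
\[
\delta=\delta(\va)=\sup_{D_\va}x_n,\qquad h=\va\delta.
\]

The following lemma adapts the volume estimate for boundary sections in \cite{TW,S1,S2}.

\begin{lem}\label{lem:section}
There is a linear map $\Theta x=(M(x'-\tau x_n),\,x_n/\delta)$ such that:
\begin{enumerate}
\item[(a)] $\mu:=\delta^\al h^{-n}(\det\Theta)^{-2}\asymp1$;
\item[(b)] $|x'|^2\le Cx_n\le C$ for $x\in\Theta D_\va$;
\item[(c)] $h\|\Theta\|\le C\sqrt\va$ and $c\va^n\le\delta\le C\va^{1/(1+\al)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=\{x\in\ol\om:v\le h\}$. Since $v\ge\va x_n$ for $x_n\ge\delta$, we have $D_\va\subset S\subset\{x_n\le\delta\}$. Choose $(\delta\tau,\delta)\in\ol{D_\va}$. By \eqref{eq:convex}, $|\tau|\le C\delta^{-1/2}$.

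Let $S'$ be the image of $S$ under $x\mapsto x'-\tau x_n$. Then $0\in S'\subset B'_{C\sqrt\delta}$. For a unit vector $e\in\R^{n-1}$ and $s=c\sqrt h$, the two boundary points near $0$ with $x'=\pm se$ lie in $S$ by \eqref{eq:sep}. Their images differ in the direction $e$ by at least $2s-C|\tau|s^2\ge s$. So $S'$ has width at least $c\sqrt h$ in every direction. By John's lemma, there is a matrix $M$ such that $MS'$ lies in the unit ball and contains a ball of radius $c(n)$. It follows that
\begin{equation}\label{eq:M}
\|M\|\le Ch^{-1/2},\qquad c\,\delta^{-(n-1)/2}\le|\det M|\le Ch^{-(n-1)/2}.
\end{equation}
This gives $h\|\Theta\|\le C(\sqrt h+\sqrt{h/\delta}+h/\delta)\le C\sqrt\va$.

Write $\tilde x=\Theta x$ and $\tilde v(\tilde x)=v(x)/h$. Then $0\le\tilde v\le1$ in $\Theta S$ and $\det D^2\tilde v\asymp\mu(d/\delta)^\al$. The convex set $\Theta S\subset\ol{B_1'}\times[0,1]$ contains the segment $[0,e_n]$ and projects onto $MS'$. Its volume is therefore at least $c$, and it contains a ball of radius $c$ on which $\tilde x_n\ge c$. On this ball $d\ge c\delta-Ch\ge c\delta/2$ by \eqref{eq:sep}. So $\det D^2\tilde v\ge c\mu$ there, which forces $\mu\le C$.

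For $x\in S\cap\pa\om$, \eqref{eq:convex}, \eqref{eq:sep} and \eqref{eq:M} give
\[
h|\tilde x'|^2\le C(|x'|^2+|\tau|^2x_n^2)\le Cx_n\le Cv,\qquad\tilde x_n\le Cv/\delta=C\va\tilde v.
\]
On the rest of $\pa(\Theta S)$ we have $\tilde v=1$. Hence, for a small $c_1$ and every $C_1>0$, the convex function
\[
c_1(|\tilde x'|^2+\tilde x_n)+C_1\mu\,(\tilde x_n^{2+\al}-\tilde x_n)
\]
lies below $\tilde v$ on $\pa(\Theta S)$. For large $C_1$, its Hessian determinant exceeds that of $\tilde v$, which is at most $C\mu\tilde x_n^\al$. By comparison,
\[
\tilde v\ge c_1|\tilde x'|^2+(c_1-C_1\mu)\tilde x_n\qquad\text{in }\Theta S.
\]
The infimum of $\tilde v/\tilde x_n$ over $\Theta S$ is zero, so $\mu\ge c_1/C_1$. This proves (a). It also proves (b), since $\tilde v<\tilde x_n$ in $\Theta D_\va$. Finally, (a) says that $\delta^{2+\al}\asymp h^n(\det M)^2$. With \eqref{eq:M} this gives $c\va^n\le\delta^{1+\al}\le C\va$, and (c) follows.
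\end{proof}

\subsection{Decay of oscillation}

We rescale by
\[
\tilde u(\Theta x,t)=h^{-1}\bigl(u(x,t_0+\va t)-\ell(x)\bigr),\qquad D=\Theta D_\va=\{\tilde u(\cdot,0)<x_n\}.
\]
Then $\tilde u$ solves the equation in \eqref{eq:main} with $\tilde\psi(y)=\mu^{-p}\psi(D\ell+h\Theta^Ty)$. Let $\tilde L$ and $\tilde b=h\Theta b$ be the corresponding operator and drift. In $D\times[-1,0]$,
\begin{equation}\label{eq:scaled}
\tilde u_t\asymp x_n,\quad\det D^2\tilde u\asymp x_n^\al,\quad|\tilde b^n|\le C\va,\quad|\tilde b|+|\tilde b\cdot D\tilde u|+|(D^2\log\tilde\psi)(D\tilde u)|\le C.
\end{equation}
The quotient $u_t/x_n$ is unchanged by the rescaling. Fix $s_0\in(0,1/4]$ so small that
\begin{equation}\label{eq:time}
\tilde u(x,0)-x_n/8\le\tilde u(x,t)\le\tilde u(x,0)\qquad\text{in }D\times[-2s_0,0].
\end{equation}

For $\sigma>0$ let $\cK_\sigma=\{x\in D:\tilde u(x,0)\le\frac34x_n-\sigma\}$, a compact convex set. We apply Lemma \ref{lem:pog} on $D\times[-2s_0,0]$ with $\eta=\frac34x_n-\frac\sigma2-\tilde u$. By \eqref{eq:time}, $\{\eta>0\}$ stays away from $\pa D$, and $x_n\ge\sigma/2$ on it. We obtain
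\begin{equation}\label{eq:int}
C_\sigma^{-1}I\le D^2\tilde u\le C_\sigma I\qquad\text{in }\cK_\sigma\times[-s_0,0].
\end{equation}
Thus $\tilde L$ is uniformly parabolic there. If $\cK_\sigma$ is not empty, it contains the point where $D\tilde u(\cdot,0)=\frac34e_n$, so $|D\tilde u(\cdot,0)|\le C_\sigma$ on $\cK_\sigma$. Consequently, $\cK_{2\sigma}$ is at distance at least $c_\sigma$ from the complement of $\cK_\sigma$.

The next lemma follows Krylov's scheme for boundary gradient estimates \cite{Kr}. As in the work of Le--Savin \cite{LS0} on the linearized Monge--Amp\`ere equation, the barrier is built from the solution itself.

\begin{lem}\label{lem:osc}
There are $\theta,\theta_1,c\in(0,1)$ such that $\delta(\va/2)\ge\theta_1\delta(\va)$ and
\[
\osc_{Q_{\theta\va}}\frac{u_t}{x_n}\le(1-c)\osc_{Q_\va}\frac{u_t}{x_n}+C\va.
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{A subsolution.} Let
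\[
\Phi=\Bigl(\frac14+\frac t{s_0}\Bigr)x_n-\tilde u+\phi,\qquad\phi=c_1|x'|^2+Nx_n^{2+\al},\qquad G=D\cap\{x_n<\theta_1\}.
\]
By Lemma \ref{lem:section}(b), we can fix $c_1$ with $c_1|x'|^2\le x_n/16$ in $D$. Given a large $N$, define $\theta_1$ by $N\theta_1^{1+\al}=1/16$. In $G$ we then have $0\le\phi\le x_n/8$ and $|D\phi|\le C$, with $C$ independent of $N$. By \eqref{eq:amgm} and \eqref{eq:scaled}, $\tilde u^{ij}\phi_{ij}\ge cN^{1/n}$. Together with \eqref{eq:ident}, this yields
\[
\tilde L\Phi\le(C-cN^{1/n})\,x_n<0\qquad\text{in }G\times[-s_0,0]
\]
once $N$ is fixed large. By \eqref{eq:time},
\[
\Phi\le\Bigl(\frac12+\frac t{s_0}\Bigr)x_n-\tilde u(x,0).
\]
So $\Phi\le1$, and on the parabolic boundary of $G\times(-s_0,0]$ the function $\Phi$ can be positive only at points of $E\times[-s_0/2,0]$, where
\[
E=\{x\in D:\tilde u(x,0)\le x_n/2,\ x_n\ge\theta_1\}\subset\cK_{\theta_1/4}.
\]
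On the other hand, with $\theta=s_0/16$,
\begin{equation}\label{eq:Phi}
\Phi\ge x_n/8\qquad\text{in }(G\cap\Theta D_{\theta\va})\times[-\theta,0].
\end{equation}
If $E$ were empty, the maximum principle would give $\Phi\le0$, contradicting \eqref{eq:Phi}. Hence there is a point $\bar x\in E$, and this gives $\delta(\va/2)\ge\theta_1\delta(\va)$.

\textbf{Step 2.} \emph{Comparison.} Let $m_-$ and $m_+$ be the infimum and supremum of $u_t/x_n$ on $Q_\va$. One of the nonnegative functions $\tilde u_t-m_-x_n$ and $m_+x_n-\tilde u_t$ is at least $\theta_1(m_+-m_-)/2$ at $(\bar x,-3s_0/4)$. Call it $Z$. By \eqref{eq:ident} and \eqref{eq:scaled}, $|\tilde LZ|\le C\va x_n$. We apply the Harnack inequality along segments in $\cK_{\theta_1/4}$, using \eqref{eq:int}, and get
\[
k:=\inf_{E\times[-s_0/2,0]}Z\ge c(m_+-m_-)-C\va.
\]
Since $\tilde L((t+s_0)x_n)\ge x_n/2$, the function $Z+C\va(t+s_0)x_n$ is a nonnegative supersolution for a suitable $C$. By Step 1 it lies above $k\Phi$ on the parabolic boundary of $G\times(-s_0,0]$, and hence inside. The points of $\Theta D_{\theta\va}$ outside $G$ belong to $E$. Therefore \eqref{eq:Phi} gives $Z\ge(k/8-C\va)x_n$ in $\Theta D_{\theta\va}\times[-\theta,0]$, which is the claim.
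\end{proof}

Iterating the lemma, we find $\gamma>0$ and numbers $W(\xi,t_0)$ such that
\begin{equation}\label{eq:W}
\Bigl|\frac{u_t}{x_\xi}-W(\xi,t_0)\Bigr|\le C\va^\gamma\qquad\text{in }Q_\va=Q_\va(\xi,t_0).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:holder}}]
The exponents $\gamma$ (small) and $N$ (large) may change from line to line.

\textbf{Step 1.} \emph{Boundary values.} Fix $t_0$, and let $\xi,\xi'\in\pa\om$ satisfy $A(\xi)\le A(\xi')$ and $|\xi-\xi'|\le c_2\va^{n+1}$. Take $x\in\ol{D_{\va/2}(\xi)}$ with $x_\xi=\delta(\va/2)\ge c\va^n$. If $c_2$ is small, then $|x_{\xi'}/x_\xi-1|\le\va$ and
\[
u(x,t_0)\le\ell^0_\xi(x)+(A(\xi)+\va/2)x_\xi<\ell^0_{\xi'}(x)+(A(\xi)+\va)x_{\xi'}.
\]
It follows that $A(\xi')\le A(\xi)+\va$ and $x\in D_\va(\xi)\cap D_\va(\xi')$. By \eqref{eq:W}, $|W(\xi)-W(\xi')|\le C\va^\gamma$. Moreover, if $|t-t'|<\va$, then $Q_\va(\xi,t)$ and $Q_\va(\xi,t')$ intersect over the inner normal at $\xi$. So $A$ is H\"older continuous in $\xi$, and $W$ is H\"older continuous in $(\xi,t)$.

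\textbf{Step 2.} \emph{Interior points.} Let $x\in\om$ with $d=d(x)$ small, and let $y=Du(x,t_0)$. Choose $\xi\in\pa\om$ minimizing $\varphi(\xi)-y\cdot\xi$. Then
\[
y=\nabla\varphi(\xi)+(A(\xi)+\va)\nu(\xi)
\]
for some $\va\in\R$. The affine function $\ell'$ with gradient $y$ and $\ell'(\xi)=\varphi(\xi)$ lies below $\Gamma$. The function $\ell'-u(\cdot,t_0)=\va(\cdot)_\xi-v$ vanishes at $\xi$ and has its only maximum at $x$. Hence $\va>0$ and $x\in D_\va(\xi)$. With $\va'=\min\{\va,\va_0\}$,
\begin{equation}\label{eq:center}
c(\va')^{n+1}\le\tfrac{\va'}2\,\delta(\va'/2)\le\va x_\xi-v(x)\le(\Gamma-u)(x,t_0)\le Cd.
\end{equation}
So $\va\le Cd^{1/(n+1)}\le\va_0/2$. Also $|x-\xi|^2\le Cx_\xi\le Cd$. Since $|y-D\ell|=\va$, this verifies condition (a) of Lemma \ref{lem:patch} for $Du(\cdot,t_0)$.

Now rescale with the parameter $2\va$. By \eqref{eq:center} and Lemma \ref{lem:osc},
\[
\tfrac12(\Theta x)_n-\tilde u(\Theta x,0)\ge\frac{\delta(\va/2)}{4\delta(2\va)}\ge\frac{\theta_1^2}4,
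\]
so $\Theta x\in\cK_{\theta_1^2/4}$. By \eqref{eq:int} and the Krylov--Safonov theorem, $D^2\tilde u$ and a H\"older norm of $\tilde u_t$ are bounded in a backward cylinder of fixed size at $(\Theta x,0)$. Lemma \ref{lem:section}(c) gives $d\le\delta(\va)\le C\va^{1/(1+\al)}$, and therefore $\va^{-1}+\|\Theta\|\le Cd^{-N}$. Scaling back,
\begin{equation}\label{eq:poly}
|D^2u(x,t_0)|\le Cd^{-N},\qquad|u_t(x,t_0)-u_t(Y)|\le Cd^{-N}|(x,t_0)-Y|^\gamma
\end{equation}
for all points $Y$ with time in $[t_1,t_0]$. Away from $\pa\om$, \eqref{eq:poly} holds by interior smoothness. Lemma \ref{lem:patch} now shows that $\|u(\cdot,t_0)\|_{C^{1,\gamma}(\ol\om)}\le C$.

\textbf{Step 3.} \emph{The speed and the Hessian.} Let $\xi$ be the boundary point nearest to $x$. Then $x_\xi=d$ and $v(x)\le Cd^{1+\gamma}$, so $x\in D_{Cd^\gamma}(\xi)$. By \eqref{eq:W}, $u_t(x,t_0)/d$ differs from $W(\xi,t_0)$ by at most a positive power of $d$. In view of Step 1 and \eqref{eq:poly}, Lemma \ref{lem:patch} shows that $u_t/d$ is H\"older continuous on $\ol\om\times[t_1,t_2]$. Thus
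\[
\det D^2u=fd^\al,\qquad f=\Bigl(\frac{u_t}{d\,\psi(Du)}\Bigr)^{\al}\asymp1,\qquad\|f(\cdot,t_0)\|_{C^\gamma(\ol\om)}\le C.
\]
By \eqref{eq:sep} and \eqref{eq:convex}, Theorem \ref{thm:LS} applies to $v$ at every boundary point. Hence $u(\cdot,t_0)$ is bounded in $C^{2,\beta}(\ol\om)$ for some $\beta>0$, uniformly in $t_0$. As $u$ is Lipschitz in $t$, interpolation gives the H\"older continuity of $Du$ and $D^2u$ in time.
\end{proof}

\section{Schauder estimates on half cylinders}\label{sec:schauder}

In this section the variables are $(y',r,t)\in\R^{n-1}\times(0,\infty)\times\R$, and $1\le i,j\le n-1$. We use the cylinders and weighted derivatives
\begin{gather*}
Q_\rho^+=\{|y'|<\rho^{1+\al/2},\ 0<r<\rho,\ -\rho^{1+\al}<t\le0\},\\
\cD Z=\bigl(r^{-1}Z_t,\ r^{-\al}Z_{rr},\ D^2_{y'}Z,\ D_{y'}Z_r,\ Z_r\bigr),
\end{gather*}
and consider
\[
\cL Z=r^{-1}Z_t-a^{nn}r^{-\al}Z_{rr}-a^{ij}Z_{ij}-b^iZ_{ir}-b^nZ_r,
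\]
where $a^{nn}\ge K^{-1}$ and $(a^{ij})\ge K^{-1}I$. Solutions are $C^{2,1}$ for $r>0$, continuous up to the boundary, and vanish on $\{r=0\}$.

\begin{thm}\label{thm:schauder}
Let $0<\gamma<\min\{1,\al\}/2$, and let the coefficients of $\cL$ be bounded by $K$ in $C^\gamma(Q_R^+)$. There are $\gamma',R',C>0$, depending only on $n,\al,\gamma,K,R$, such that every solution of $\cL Z=f$ in $Q_R^+$ satisfies
\[
\|\cD Z\|_{C^{\gamma'}(Q^+_{R'})}\le C\bigl(\|Z\|_{L^\infty(Q_R^+)}+\|f\|_{C^\gamma(Q_R^+)}\bigr).
\]
\end{thm}

The loss in the exponent will be harmless. The proof follows the plan of \cite[Sections 3 and 4]{JTXZ}, which uses Caffarelli's iteration \cite{CC}. The rescaling
\[
Z_\rho(y',r,t)=\rho^{-2-\al}Z(\rho^{1+\al/2}y',\rho r,\rho^{1+\al}t)
\]
preserves the form of $\cL$, and multiplies $b^i$ by $\rho^{\al/2}$ and $b^n$ by $\rho^{1+\al}$. For $\rho\le1$ it therefore multiplies
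\[
e(\cL):=[a^{nn}]_{C^\gamma}+[a^{ij}]_{C^\gamma}+\|b^i\|_{C^\gamma}+\|b^n\|_{C^\gamma}
\]
by at most $\rho^\gamma$. So we may work in $Q_1^+$ with $e(\cL)$ small. Then $\cL$ is locally uniformly parabolic for $r>0$.

\subsection{Linear growth and constant coefficients}

\begin{lem}\label{lem:lip}
If $e(\cL)$ is small and $|Z|,|\cL Z|\le1$ in $Q_1^+$, then $|Z|\le Cr$ in $Q_{3/4}^+$.
\end{lem}

\begin{proof}
Let $(y_0',r_0,t_0)\in Q^+_{3/4}$, $\sigma=\min\{1,\al\}$ and
\[
\Phi=M(2r-r^{1+\sigma})+M_1(|y'-y_0'|^2+t_0-t).
\]
For $M_1$ large and $M\ge1$, we have $\Phi\ge|Z|$ on the parabolic boundary of $Q_1^+\cap\{t\le t_0\}$. Since $r^{\sigma-1-\al}\ge r^{-1}$,
\[
\cL\Phi\ge\frac{M\sigma}{Kr}-2Me(\cL)-\frac{CM_1}r\ge1
\]
if $M$ is large. Hence $|Z(y_0',r_0,t_0)|\le2Mr_0$.
\end{proof}

We approximate solutions by functions of the form
\begin{equation}\label{eq:P}
P=(k_0+k'\cdot y'+k_1t)\,r+k_2r^{2+\al},
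\end{equation}
and write $|P|$ for the largest absolute value of a coefficient. Note that $\cD P$ is Lipschitz, and that $[\cL P]_{C^\gamma}\le Ce(\cL)|P|$.

\begin{lem}\label{lem:const}
Let $e(\cL)=0$, $\cL Z=0$ and $|Z|\le1$ in $Q_{3/4}^+$. Then there is $P$ as in \eqref{eq:P} with $|P|\le C$, $\cL P=0$ and $|Z-P|\le C\rho^{3+\al}$ in $Q_\rho^+$ for all $\rho\le1/2$.
\end{lem}

\begin{proof}
In a slightly smaller cylinder, Lemma \ref{lem:lip} and rescaled interior estimates give $|Z|\le Cr$ and $|D_{y'}Z|+|Z_t|\le Cr^{-\al}$. Hence $Z$ is H\"older continuous in $(y',t)$ with exponent $1/(1+\al)$, uniformly in $r$. Translates of $Z$ in $(y',t)$ solve the same problem. Applying the H\"older estimate repeatedly to incremental quotients, as in \cite[Section 5.3]{CC}, we see that every derivative $\pa Z$ in $(y',t)$, of any order, is bounded. By Lemma \ref{lem:lip}, $|\pa Z|\le Cr$ in $Q_{1/2}^+$.

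The equation now gives $|\pa Z_{rr}|\le Cr^\al$. So $B=Z_r|_{r=0}$ is smooth with bounded derivatives, and $\pa Z=r\,\pa B+O(r^{2+\al})$. Using the equation again, $a^{nn}r^{-\al}Z_{rr}=B_t+O(r)$. Therefore
\[
Z=Br+\frac{B_t}{a^{nn}(1+\al)(2+\al)}\,r^{2+\al}+O(r^{3+\al}).
\]
In $Q_\rho^+$, the function $B$ differs from its first order Taylor polynomial by $O(\rho^{2+\al})$, and $B_t=B_t(0)+O(\rho)$. This proves the lemma.
\end{proof}

\subsection{Variable coefficients}

\begin{lem}\label{lem:approx}
There are $\theta,\va_1>0$ with the following property. If $e(\cL)\le\va_1$, $|Z|\le1$ and $|\cL Z|\le\va_1$ in $Q_1^+$, then there is $P$ as in \eqref{eq:P} with $|P|\le C$, $\cL P(0)=0$ and $|Z-P|\le\theta^{2+\al+\gamma}$ in $Q_\theta^+$.
\end{lem}

\begin{proof}
Choose $\theta$ with $C\theta^{3+\al}\le\frac12\theta^{2+\al+\gamma}$, where $C$ is the constant of Lemma \ref{lem:const}. Suppose that the assertion fails along a sequence with $\va_1\to0$. By Lemma \ref{lem:lip} and interior estimates, a subsequence of the solutions converges uniformly in $Q_{3/4}^+$ to a solution as in Lemma \ref{lem:const}. Take the function $P$ given by that lemma, and change $k_2$ by $o(1)$ to arrange $\cL P(0)=0$ for the operators of the sequence. This gives a contradiction.
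\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:schauder}}]
After rescaling and multiplying $Z$ by a constant, we may assume that $e(\cL)$, $\|Z\|_{L^\infty}$ and $\|f\|_{C^\gamma}$ are at most a small $\va_2$ in $Q_1^+$. We construct $P_m$ of the form \eqref{eq:P} with
\[
|Z-P_m|\le\theta^{m(2+\al+\gamma)}\ \text{ in }Q^+_{\theta^m},\qquad\cL P_m(0)=f(0),\qquad|P_{m+1}-P_m|\le C\theta^{m\gamma}.
\]
For $P_0$ we take the appropriate multiple of $r^{2+\al}$. Given $P_0,\dots,P_m$, we have $|P_m|\le C$ with $C$ independent of $m$ and $\va_2$. Hence $|f-\cL P_m|\le C\va_2\theta^{m\gamma}$ in $Q^+_{\theta^m}$. If $C\va_2\le\va_1$, Lemma \ref{lem:approx} applies to $\theta^{-m\gamma}(Z-P_m)_{\theta^m}$, and scaling back gives $P_{m+1}$. The limit $P$ satisfies $|P|\le C$, $\cL P(0)=f(0)$ and $|Z-P|\le C\rho^{2+\al+\gamma}$ in $Q_\rho^+$.

Thus $(Z-P)_\rho$ is $O(\rho^\gamma)$ in $Q_1^+$, and it solves an equation whose right-hand side is $O(\rho^\gamma)$ in $C^\gamma$. On the cell $E_\rho=Q^+_{\rho/2}\cap\{r>\rho/8\}$, the interior Schauder estimate gives
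\[
|\cD Z-\cD P(0)|\le C\rho^\gamma,\qquad[\cD Z]_{C^{\gamma/2}(E_\rho)}\le C\rho^{-N}
\]
for some $N$. The same argument works at every point $X$ of $\{r=0\}$ near the origin with $t\le0$, and gives a function $P_X$. The cells of size $\rho$ at $X$ and $X'$ intersect when $|X-X'|\le c\rho^{2+\al}$. So $X\mapsto\cD P_X(X)$ is H\"older continuous, and Lemma \ref{lem:patch} finishes the proof.
\end{proof}

\section{The flow in general domains}\label{sec:proof}

\subsection{Optimal regularity}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Existence and the bounds for $u_t$ follow from Theorem \ref{thm:exist}, and uniqueness from the comparison principle. By a partition of unity, it suffices to prove \eqref{eq:structure} near one point $(0,t_0)\in\pa\om\times(0,T^*)$.

\textbf{Step 1.} \emph{A change of variables.} Let $y^0=Du(0,t_0)$. By \eqref{eq:sep}, the function $\xi\mapsto\varphi(\xi)-y^0\cdot\xi$ on $\pa\om$ has a nondegenerate minimum at $0$. Its Hessian there is $D^2_{x'}u(0,t_0)=:E^{-1}$. For $y$ near $y^0$, let $\xi(y)\in\pa\om$ be the unique critical point of $\varphi(\xi)-y\cdot\xi$ near $0$. The map $\xi(y)$ is smooth, and
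\[
D\xi(y^0)=\begin{pmatrix}E&0\\0&0\end{pmatrix},\qquad D_y\bigl(y\cdot\xi-\varphi(\xi)\bigr)=\xi.
\]
Since $u=\varphi$ on $\pa\om$, we have $\xi(Du(x,t))=x$ for $x\in\pa\om$ and $(x,t)$ near $(0,t_0)$. With $y=Du(x,t)$ and $\xi=\xi(y)$, define
\[
r=x_n-\xi_n,\qquad H=u-\varphi(\xi)-y'\cdot(x'-\xi').
\]
Both functions vanish on $\pa\om$. At $(0,t_0)$, the Jacobian matrix of $x\mapsto(y',r)$ is block triangular with diagonal blocks $E^{-1}$ and $1$. By Theorem \ref{thm:holder}, we can use $(y',r,t)$ as local coordinates. They map $\om$ to $\{r>0\}$ and are smooth there, and $r/d$ is positive and H\"older continuous up to the boundary.

We compute $dH=u_t\,dt-(x'-\xi')\cdot dy'+y_n\,dr$. Hence
\begin{equation}\label{eq:inverse}
u_t=H_t,\qquad Du=(y',H_r),\qquad x=\xi(y',H_r)+(-D_{y'}H,\,r).
\end{equation}
In particular, the spatial Hessian $D^2H$ is H\"older continuous up to $\{r=0\}$, and $D^2_{y'}H=0$ there. Let $J=\det\pa x/\pa(y',r)$. By \eqref{eq:inverse}, $J$ is a smooth function of $(y',H_r,D^2H)$, it equals $\det(E-D^2_{y'}H)$ when $(y',H_r)=y^0$, and $\det D^2u=H_{rr}/J$. The equation becomes
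\begin{equation}\label{eq:F}
F(y',r^\al,\cD H):=\al\log\frac{H_t}r-\log\frac{H_{rr}}{r^\al}+\log J-\al\log\psi(y',H_r)=0,
\end{equation}
where inside $J$ we write $H_{rr}=r^\al\cdot r^{-\al}H_{rr}$. By Theorem \ref{thm:holder}, $H_t/r$ is positive and H\"older continuous up to $\{r=0\}$. By \eqref{eq:F}, so is $q:=r^{-\al}H_{rr}$. Thus $\cD H$ is H\"older continuous, and $F$ is smooth near the value of its arguments at the base point.

At that value, the derivatives of $F$ with respect to $H_t/r$, $q$ and $D^2_{y'}H$ are $\al r/H_t$, $-1/q$ and $-E^{-1}$. We restrict to a neighbourhood in which the arguments of $F$ stay in a small ball. Then every average of linearizations of $F$ over this ball is a positive multiple of an operator $\cL$ as in Section \ref{sec:schauder}.

\textbf{Step 2.} \emph{Derivatives in $y'$ and $t$.} Let $\pa^k$ denote any derivative of order $k$ in $(y',t)$. We claim that $\pa^kH=0$ on $\{r=0\}$ and that $\cD\pa^kH$ is locally H\"older continuous up to $\{r=0\}$, with an exponent depending on $k$.

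Note that $\cD$ commutes with translations in $(y',t)$. The difference quotients of $H$ in these variables are bounded and vanish on $\{r=0\}$. By \eqref{eq:F}, they solve equations $\cL Z=f$ whose coefficients and right-hand sides are uniformly H\"older continuous. Theorem \ref{thm:schauder}, applied at each point of $\{r=0\}$, proves the claim for $k=1$.

Suppose that the claim holds up to some $k\ge1$. Then $Z=\pa^kH$ solves $\cL Z=f_k$, where $f_k$ and the coefficients are smooth functions of $y'$, $r^\al$ and $\cD\pa^jH$ with $j<k$. Their first derivatives in $(y',t)$ are therefore H\"older continuous. The difference quotients of $Z$ are bounded, because $Z_t$ and $D_{y'}Z_r$ are bounded and $Z=0$ on $\{r=0\}$. They solve equations with uniformly H\"older continuous data, and Theorem \ref{thm:schauder} gives the claim for $k+1$.

\textbf{Step 3.} \emph{Dependence on $r$.} By Step 2, $B=H_r|_{r=0}$ is a smooth function of $(y',t)$. Integration in $r$ gives
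\begin{equation}\label{eq:ode}
\begin{gathered}
H_r=B+r^{1+\al}\int_0^1s^\al q(y',sr,t)\,ds,\\
\frac Hr=B+r^{1+\al}\int_0^1(1-s)s^\al q(y',sr,t)\,ds.
\end{gathered}
\end{equation}
Solving \eqref{eq:F} for $q$, we have, in a smaller neighbourhood and with $\mathcal G$ smooth,
\begin{equation}\label{eq:G}
q=\mathcal G\bigl(y',r^\al,\pa_t(H/r),\,rD^2_{y'}(H/r),\,D_{y'}H_r,\,H_r\bigr).
\end{equation}
Let $\cA$ be the class of $C^\infty$ functions of $(y',t,r,r^\al)$. Let $\cB$ be the class of functions that are smooth for $r>0$ and stay locally bounded up to $r=0$ under any number of applications of $\pa_{y'}$, $\pa_t$ and $r\pa_r$. Then $\cA\subset\cB$. Each class $\cA+r^k\cB$ is preserved by these three operators, by the two averages in \eqref{eq:ode}, and by composition with smooth functions.

First, $q\in\cB$. By Step 2, all $\pa^kq$ are bounded. Suppose that they remain bounded after up to $j$ applications of $r\pa_r$. By \eqref{eq:ode} and the identities $r\pa_rH_r=r^{1+\al}q$ and $r\pa_r(H/r)=H_r-H/r$, the same holds for $H_r$ and $H/r$ with $j+1$ in place of $j$. By \eqref{eq:G}, it then holds for $q$ with $j+1$.

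Next, if $q\in\cA+r^k\cB$, then \eqref{eq:ode} puts $H_r$ and $H/r$ in $\cA+r^{k+1}\cB$, and \eqref{eq:G} puts $q$ there. So $q$ has an expansion to every order in the powers $r^{i+j\al}$, $i,j\ge0$, with smooth coefficients. By Borel's lemma there is $q_1\in\cA$ with the same expansion. The difference $q-q_1$ lies in every $r^k\cB$, so it is smooth up to $r=0$. Hence $q\in\cA$.

\textbf{Step 4.} \emph{Return to $u$.} By \eqref{eq:ode}, the functions $H_r$, $H/r$ and $D^2H$ belong to $\cA$. By \eqref{eq:inverse}, so does $D^2u$ as a function of $(y',r,t)$, and $x=\xi(y',B)+rx^1$ with $x^1\in\cA$. Let $(\zeta,d)$, $\zeta\in\R^{n-1}$, be boundary normal coordinates for $x$. Then
\[
\zeta=\zeta^0(y',t)+r\zeta^1,\qquad d=r\,e,\qquad\zeta^1,e\in\cA,\quad e>0,
\]
where $\zeta^0$ is smooth and $D_{y'}\zeta^0$ is invertible. Put $r=dR$ and $\varrho=d^\al$. These relations read
\[
\zeta=\zeta^0(y',t)+dR\,\zeta^1(y',t,dR,\varrho R^\al),\qquad1=R\,e(y',t,dR,\varrho R^\al).
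\]
At $d=\varrho=0$, their Jacobian in $(y',R)$ is invertible. By the implicit function theorem, $y'$ and $R>0$ are smooth functions of $(\zeta,t,d,d^\al)$. So are $r=dR$ and $r^\al=d^\al R^\al$. This proves \eqref{eq:structure}, and hence (i).

The regularity statements in (ii) follow from \eqref{eq:structure} and interior smoothness. Suppose that $\al$ is not an integer and $u(\cdot,t)\in C^s(\ol\om)$ with $s>2+\al$. Then $\det D^2u\in C^{s-2}(\ol\om)$, and its Taylor expansion along a normal contradicts $\det D^2u\asymp d^\al$.

\textbf{Step 5.} \emph{Proof of (iii).} After subtracting an affine function and translating $\psi$, we may assume that $\varphi=\Gamma=0$. By convexity, $g(t)\ge c\sup_\om|u(\cdot,t)|$.

Let $np\ge1$. Take a ball $B_\rho(x_0)\Subset\om$ and a smooth convex function $\chi$ that equals $|x-x_0|$ outside $B_{\rho/2}(x_0)$. Since $\det D^2\chi=0$ there, $m(t)(\chi-\rho)$ is a supersolution in $B_\rho(x_0)$ if $m'=-Cm^{np}$. It lies above $u$ if $m(0)>0$ is small. As $m$ never vanishes, $T^*=\infty$.

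Let $np<1$. Then $-m(t)\omega$ is a subsolution if $m'=-cm^{np}$, and it lies below $u$ if $m(0)$ is large. As $m$ vanishes in finite time, $T^*<\infty$. Finally, $\sup_\om|u(\cdot,t)|\le Cg(t)\to0$ as $t\uparrow T^*$.
\end{proof}

\subsection{A boundary singularity}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sing}}]
Here $\Gamma=x_2^2$, and we take $\omega=2x_2-|x|^2$. Suppose that $u$ is a classical solution in $C^{2,1}_{x,t}(\ol\om\times(0,T])$. By uniqueness it is even in $x_1$. Since $u_0\le u\le x_2^2$ and $u$ is convex, $|Du|$ is bounded independently of $T$. So $\psi(Du)\ge c_1>0$, with $c_1$ independent of $T$.

\textbf{Step 1.} \emph{A subsolution.} Let $w=x_2^2-f\omega$, where $f=\frac18\bigl(x_2+c_1(T-t)\bigr)$. Then
\[
w_{11}=2f,\qquad w_{12}=x_1/4,\qquad w_{22}\ge3/2.
\]
Since $x_1^2\le2x_2$, we have $\det D^2w\ge3f-x_2/8\ge2f$. So $w$ is convex, and $w_t=c_1\omega/8\le2c_1f\le c_1\det D^2w$. Fix $T$ so large that $w(\cdot,0)\le u_0$. Comparison gives $u\ge w$, and in particular
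\begin{equation}\label{eq:final}
\tfrac34x_2^2\le u(x,T)\le x_2^2.
\end{equation}

\textbf{Step 2.} \emph{The Hessian at the origin.} Let $\kappa(t)=u_{22}(0,t)$. The boundary condition gives $u_{11}(0,t)=-u_2(0,t)$, and symmetry gives $u_{12}(0,t)=0$. As $u_t=0$ on $\pa\om$, we have $\det D^2u(0,t)=0$. Hence $\kappa(t)\,u_2(0,t)=0$.

For small $t>0$, Theorem \ref{thm:main} gives $u_2(0,t)\le-g(t)<0$, so $\kappa(t)=0$. By \eqref{eq:final}, $\kappa(T)\ge3/2$. By continuity there is an interval $[t_1,t_2]$, $t_1<t_2$, on which $1/2\le\kappa\le1$. For $t$ in this interval, $u_2(0,t)=0$ and $u(0,x_2,t)=\frac12\kappa x_2^2+o(x_2^2)$ uniformly. Convexity and symmetry then give $u(x,t)\ge u(0,x_2,t)\ge cx_2^2$ in $\ol\om$.

\textbf{Step 3.} \emph{The curvature of small caps.} Let $s$ be small, $t\in[t_1,t_2]$, $s\le y_2\le2s$ and $|y_1|\le c_2s^{3/2}$ with $c_2\le1$. At the point $(0,y_2)$ we have $u-y\cdot x\le-\frac25y_2^2$. Wherever $u-y\cdot x\le0$, we have $cx_2^2\le2sx_2+s^{3/2}\sqrt{2x_2}$, and so $x_2\le C_2s$. On the part of $\pa\om$ where $x_2\le C_2s$,
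\[
u-y\cdot x\ge-\tfrac14y_2^2-Cc_2s^2\ge-\tfrac13y_2^2
\]
if $c_2$ is small. Hence $u-y\cdot x$ attains its minimum in $\om_s=\om\cap\{x_2\le C_2s\}$. Thus $Du(\om_s,t)$ contains all these slopes $y$, and $\int_{\om_s}\det D^2u\,dx\ge cs^{5/2}$. Integrating the equation and using $0\le u\le x_2^2$, we obtain
\[
c\,(t_2-t_1)\,s^{5/2}\le\int_{\om_s}\bigl(u(x,t_2)-u(x,t_1)\bigr)\,dx\le\int_{\om_s}x_2^2\,dx\le Cs^{7/2}.
\]
This is false for small $s$, so no such solution exists. By Theorem \ref{thm:main}(ii), $T^*\le T$.
\end{proof}

\end{document}
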